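\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathsf}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tensor}{\otimes}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}

\begin{document}

\title{A short proof of Kornell's theorem on relations and Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Kornell's joint characterization of the dagger categories of relations and of Hilbert spaces, and we find that one of its axioms is redundant.
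\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

In a \emph{dagger category}, each morphism $r\colon X \to Y$ comes with a morphism $r^\dagger\colon Y \to X$, subject to the laws $\id^\dagger = \id$, $r^{\dagger\dagger} = r$, and $(sr)^\dagger = r^\dagger s^\dagger$. Taking converses gives such a structure on the category $\cat{Rel}$ of sets and relations. Taking adjoints gives one on the category $\cat{Hilb}_\FF$ of Hilbert spaces over $\FF \in \{\RR, \CC\}$ and bounded operators.

A morphism $m$ with $m^\dagger m = \id$ is a \emph{dagger monomorphism}. It is \emph{unitary} if it is also invertible, and it is a \emph{dagger kernel} if it is also a kernel. Morphisms $m$ and $n$ are \emph{orthogonal} if $m^\dagger n = 0$. A symmetric monoidal structure makes a dagger category \emph{dagger symmetric monoidal} if $\tensor$ commutes with $\dagger$ and the associators, unitors, and braidings $\beta$ are unitary. A \emph{dagger dual} of $X$ is a dual $X^*$ whose unit $\eta\colon I \to X^* \tensor X$ and counit $\epsilon\colon X \tensor X^* \to I$ satisfy $\epsilon^\dagger = \beta\eta$. We equip $\cat{Rel}$ with the Cartesian product and $\cat{Hilb}_\FF$ with the tensor product.

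Kornell \cite{Kornell} singles out seven properties that these examples share:
\begin{enumerate}[(A)]
\item a zero object exists;
\item every morphism has a dagger monic kernel;
\item if $m$ is a dagger kernel and $n$ is a dagger kernel of $m^\dagger$, then $m$ and $n$ are jointly epic;
\item any two objects have a coproduct with orthogonal dagger kernels as its inclusions;
\item the unit object $I$ is nonzero;
\item every morphism $I \to I$ is zero or invertible;
\item for all $X$ and $Y$, the morphisms $a \tensor b$ with $a\colon I \to X$ and $b \colon I \to Y$ are jointly epic.
\end{enumerate}
We prove his main theorem \cite[Theorem~1.1]{Kornell}, and we do so without axiom~C. Categories are locally small, and an \emph{equivalence} is a full and faithful symmetric monoidal functor that preserves $\dagger$, has unitary structure maps, and reaches every object up to a unitary.

\begin{theorem}\label{main}
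Suppose that axioms A, B, and D--G hold in a dagger symmetric monoidal category $\cat{C}$.
\begin{enumerate}[(i)]
\item There is an equivalence $\cat{C} \to \cat{Rel}$ exactly when all objects have dagger duals and all families of objects have coproducts with pairwise-orthogonal dagger kernels as their inclusions.
\item There is an equivalence $\cat{C} \to \cat{Hilb}_\RR$ or $\cat{C} \to \cat{Hilb}_\CC$ exactly when all dagger monomorphisms are kernels and the wide subcategory of dagger kernels has directed colimits.
\end{enumerate}
\end{theorem}

The proof of (i) in \cite{Kornell} uses the calculus of dagger kernels to show that $\cat{C}(I,X)$ is an ortholattice and then a Boolean algebra. It finds atoms by a trace argument, deduces that $\id_X$ is the join of the morphisms $xx^\dagger$ over all atoms $x$, and then determines the atoms of $X \tensor Y$. We reach the formula for $\id_X$ directly. Axiom~G forces $\eta$ to be a sum of elementary tensors (Lemma~\ref{products}), so $\id_X$ is a sum of morphisms $xy^\dagger$, and $x = y$ in each nonzero term. The kernel calculus, the Boolean algebras, and the trace all drop out. From \cite{Kornell}, we keep the use of an Eilenberg swindle on the scalars and the functor to $\cat{Rel}$. The link between duals and joins of rank-one maps is familiar for complete lattices \cite{Raney, HiggsRowe}, and the condition $xx^\dagger \leq \id$ is familiar from the points of relation algebra \cite{SchmidtStrohlein}.

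The proof of (ii) in \cite{Kornell} is a brief reduction to the theorem of Heunen and Kornell \cite{HeunenKornell}. That theorem, like its variant in \cite{LackTobin}, rests on Sol\`er's theorem on orthomodular spaces \cite{Soler}. Sections \ref{completions} and \ref{hilb} replace this whole chain. They use one construction, the completion of an inner product space, to identify the scalars and to prove completeness, fullness, and essential surjectivity. The strategy of avoiding Sol\`er's theorem by ordering the scalars, extracting suprema from colimits, and applying a theorem of DeMarr \cite{DeMarr} is due to Di~Meglio and Heunen \cite{DiMeglioHeunen, DiMeglioHeunen2}. Our Lemmas \ref{extension} and \ref{suprema} are counterparts of more general results in \cite{DiMeglioHeunen2}, proved here without $\ell^2$-limits. The functor to $\cat{Hilb}_\FF$ and its monoidal structure are those of \cite{HeunenKornell}.

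We assume none of the results just discussed. We use only basic facts about biproducts, monoidal categories, and Hilbert spaces, together with the usual characterization of $\RR$ among totally ordered fields.

\section{States and sums}\label{states}

From now on, $\cat{C}$ is as in Theorem~\ref{main}, and we omit associators and unitors from formulas. A \emph{state} of $X$ is a morphism $I \to X$, and a \emph{scalar} is a state of $I$. As in any monoidal category, scalars commute, and their tensor product is their composite. By axiom~E, the scalars $0$ and $1 = \id_I$ are distinct.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $a$ is a state and $a^\dagger a = 0$, then $a = 0$.
\item If $r, s\colon X \to Y$ satisfy $b^\dagger r a = b^\dagger s a$ for all states $a$ of $X$ and $b$ of $Y$, then $r = s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k$ be a dagger kernel of $a^\dagger$. Then $a = kc$ for some $c$, and $c = k^\dagger a = (a^\dagger k)^\dagger = 0$.

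(2) By axiom~G with one factor equal to $I$, the states of any object are jointly epic. Hence $(ra)^\dagger = (sa)^\dagger$ for each $a$, and hence $r = s$.
\end{proof}

A coproduct whose inclusions $i_\alpha$ are pairwise-orthogonal dagger monomorphisms is also a product with projections $i_\alpha^\dagger$; it is called a \emph{dagger biproduct}. By axioms A and D, finite dagger biproducts exist. They define finite sums of parallel morphisms in the standard way:
$$
\sum_\alpha r_\alpha = [r_\alpha]_\alpha \circ \Delta = \nabla \circ \langle r_\alpha \rangle_\alpha,
$$
where $\Delta$ is the diagonal and $\nabla = \Delta^\dagger$ is the codiagonal. If all families of objects have dagger biproducts, then the same formula defines the sum of any set-indexed family. In both cases, the empty sum is $0$, sums may be reindexed and regrouped, and sums are preserved by $\dagger$ and by composition on either side; see, e.g., \cite[section~2]{JencaLindenhovius}.

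A \emph{product state} of $X \tensor Y$ is a state of the form $a \tensor b$. Since $a \tensor b = (a \tensor \id_Y) b = (\id_X \tensor b) a$, this expression preserves sums and scalar multiples in each variable. Furthermore,
\begin{equation}\label{tensor}
(c \tensor d)^\dagger (r \tensor s) (a \tensor b) = (c^\dagger r a)(d^\dagger s b)
\end{equation}
for all morphisms $r, s$ and all states $a, b, c, d$ of the appropriate objects.

\section{The characterization of $\cat{Rel}$}\label{rel}

In this section, assume that every family of objects has a dagger biproduct and that every object has a dual.

\begin{lemma}\label{boolean}
The only scalars are $0$ and $1$, and a sum of scalars is $1$ iff one of its terms is $1$.
\end{lemma}

\begin{proof}
Let $\omega$ be the sum of a family in which each scalar occurs $\aleph_0$ times. Reindexing gives $\omega + 1 = \omega$, so $\omega$ is nonzero and hence invertible. Multiplication by a nonzero scalar $s$ permutes the scalars, so $s\omega = \omega$, and $s = 1$. In particular, $\omega = 1$, and $1 + 1 = 1$. A sum with a term $1$ is therefore $1 + 0 = 1$ or $1 + 1 = 1$, and a sum of zeros is $0$ by distributivity.
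\end{proof}

For $r, s\colon X \to Y$, write $r \leq s$ if $b^\dagger s a = 0$ implies $b^\dagger r a = 0$ for all states $a$ and $b$. Composition and $\dagger$ preserve this relation. It is a partial order by Lemma~\ref{basic}(2), and sums are joins by Lemma~\ref{boolean}. For states, $u \leq w$ says that every state orthogonal to $w$ is orthogonal to $u$. Thus, if $\neg w$ is the sum of all states orthogonal to $w$, then
\begin{equation}\label{test}
u \leq w \quad \Longleftrightarrow \quad (\neg w)^\dagger u = 0.
\end{equation}

\begin{lemma}\label{products}
Every state $w$ of $X \tensor Y$ is a sum of product states.
\end{lemma}

\begin{proof}
Let $v$ be the sum of all product states below $w$. Then $v \leq w$, and the same product states lie below $v$ and below $w$. By \eqref{test}, the morphisms $(\neg v)^\dagger$ and $(\neg w)^\dagger$ vanish on the same product states. As there are just two scalars, they agree on all product states, so they are equal by axiom~G. Hence $(\neg v)^\dagger w = (\neg w)^\dagger w = 0$, that is, $w \leq v$.
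\end{proof}

\begin{definition}
A \emph{basis} of $X$ is a jointly epic set $B$ of states of $X$ that is \emph{orthonormal}: for $x, y \in B$, the scalar $x^\dagger y$ is $1$ if $x = y$ and is $0$ otherwise.
\end{definition}

An orthonormal set $B$ is a basis iff
\begin{equation}\label{resolution}
\id_X = \sum_{x \in B} x x^\dagger.
\end{equation}
Indeed, the two sides agree on each element of $B$; conversely, \eqref{resolution} gives $r = \sum_{x \in B} (rx)x^\dagger$ for every morphism $r$ out of $X$.

\begin{proposition}\label{basis}
Every object $X$ has exactly one basis.
\end{proposition}

\begin{proof}
Let $\eta$ and $\epsilon$ be the unit and counit of a dual of $X$, so that $(\epsilon \tensor \id_X)(\id_X \tensor \eta) = \id_X$. By Lemma~\ref{products}, we may write $\eta = \sum_\alpha a_\alpha \tensor x_\alpha$. Define states $y_\alpha$ of $X$ by $y_\alpha^\dagger = \epsilon (\id_X \tensor a_\alpha)$. Each state $c$ of $X$ satisfies
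$$
c = (\epsilon \tensor \id_X)(c \tensor \eta) = \sum_\alpha (\epsilon \tensor \id_X)(c \tensor a_\alpha \tensor x_\alpha) = \sum_\alpha x_\alpha y_\alpha^\dagger c,
$$
so $\id_X = \sum_\alpha x_\alpha y_\alpha^\dagger$. Discard the zero terms. Each remaining term $xy^\dagger$ has $x^\dagger x = y^\dagger y = 1$ by Lemma~\ref{basic}(1). From $xy^\dagger \leq \id_X$, we get $x = xy^\dagger y \leq y$, and from its dagger $yx^\dagger \leq \id_X$, we get $y \leq x$. Thus $x = y$. Since sums are joins, we may also discard repeated terms, and \eqref{resolution} holds for a set $B$ of states with $x^\dagger x = 1$.

Now suppose that $xx^\dagger \leq \id_X$, that $zz^\dagger \leq \id_X$, and that $x^\dagger z = 1$. Then $x = xx^\dagger z \leq z$, and symmetrically $z \leq x$, so $x = z$. This shows that $B$ is orthonormal. It also shows that any basis $B'$ is contained in any basis $B''$: each $z \in B'$ is nonzero and equal to $\sum_{x \in B''} xx^\dagger z$, so $x^\dagger z = 1$ for some $x \in B''$, and then $z = x$.
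\end{proof}

\begin{theorem}\label{relthm}
Let $E(X)$ be the basis of $X$, and for $r\colon X \to Y$, let
$$
E(r) = \{(x,y) \in E(X) \times E(Y) \mid y^\dagger r x = 1\}.
$$
Then $E\colon \cat{C} \to \cat{Rel}$ is an equivalence.
\end{theorem}

\begin{proof}
Clearly $E$ preserves $\dagger$. It preserves identities by orthonormality, and it preserves composition by Lemma~\ref{boolean}, because \eqref{resolution} gives $z^\dagger s r x = \sum_{y \in E(Y)} (z^\dagger s y)(y^\dagger r x)$. By \eqref{resolution} and orthonormality, $R \mapsto \sum_{(x,y) \in R} yx^\dagger$ is inverse to $r \mapsto E(r)$, so $E$ is full and faithful. For each set $M$, the inclusions of $\bigoplus_{M} I$ form a basis, so $M$ is in bijection with $E(\bigoplus_M I)$.

The basis of $I$ is $\{1\}$. The states $x \tensor y$, for $x \in E(X)$ and $y \in E(Y)$, are distinct and orthonormal by \eqref{tensor}. By \eqref{resolution}, every product state is a sum of some of them, so they are jointly epic by axiom~G. Hence $(x,y) \mapsto x \tensor y$ is a bijection $E(X) \times E(Y) \to E(X \tensor Y)$, and it is natural by \eqref{tensor}. Being natural, the associator, braiding, and unitors of $\cat{C}$ act on basis elements by
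\begin{equation}\label{coherence}
(x \tensor y) \tensor z \mapsto x \tensor (y \tensor z), \qquad x \tensor y \mapsto y \tensor x, \qquad 1 \tensor x \mapsto x, \qquad x \tensor 1 \mapsto x.
\end{equation}
Their images under $E$ are the graphs of these functions, so $E$ is symmetric monoidal.
\end{proof}

\section{Inner product spaces and their completions}\label{completions}

We now drop the assumptions of section~\ref{rel}. Until the end of Theorem~\ref{hilbthm}, assume instead that all dagger monomorphisms are kernels and that the wide subcategory they form has directed colimits. Let $\FF = \cat{C}(I,I)$. The vector $u$ in the next proof is taken from \cite{Kornell}.

\begin{lemma}\label{field}
$\FF$ is a field.
\end{lemma}

\begin{proof}
By axiom~F, we need only an additive inverse of $1$. Lemma~\ref{basic}(1), applied to the diagonal $I \to I \oplus I$, shows that $2 \neq 0$. The state $u = (\frac12, \frac12, \frac12, \frac12)$ of $I \oplus I \oplus I \oplus I$ has $u^\dagger u = 1$, so it is a kernel of some $r$. Since $(1,0,0,0)$ does not factor through $u$, we have $r \neq 0$, and thus $b^\dagger r \neq 0$ for some state $b$. The four entries of $b^\dagger r$ have sum $2b^\dagger r u = 0$. Divide this sum by a nonzero entry.
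\end{proof}

Thus $H(X) = \cat{C}(I,X)$ is a vector space over $\FF$ with the Hermitian form $\ip{a}{b} = a^\dagger b$, and each morphism $r$ induces a linear map $H(r)\colon a \mapsto ra$. We write $|a|^2$ for $\ip{a}{a}$.

Let $K$ be the field of self-adjoint scalars, and let $P \subseteq K$ consist of the scalars $|a|^2$ for all states $a$ of all objects. The state $(a,b)$ of $X \oplus Y$ has $|(a,b)|^2 = |a|^2 + |b|^2$, so $P$ is closed under addition, and $P \cap -P = \{0\}$ by Lemma~\ref{basic}(1). The states $a \tensor b$ and $a/|a|^2$ show that $P$ is closed under products and under inverses of nonzero elements. It also contains the square of each element of $K$. We partially order $K$ by $s \leq t$ if $t - s \in P$.

An \emph{inner product space} is a vector space over $\FF$ with a Hermitian form such that $|v|^2 > 0$ for all $v \neq 0$, and an \emph{isometry} is a linear map that preserves the form. Each $H(X)$ is an inner product space. Gram--Schmidt orthogonalization, without normalization, works as usual. So does the Cauchy--Schwarz inequality $|\ip{u}{v}|^2 \leq |u|^2 |v|^2$, since for $u \neq 0$ the difference of the two sides is $|u|^2 \, \big|v - u \ip{u}{v}/|u|^2\big|^2$.

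\begin{lemma}\label{completion}
For each inner product space $V$, there are an object $\hat V$ and an isometry $V \to H(\hat V)$, which we regard as an inclusion, such that
\begin{enumerate}
\item each isometry $V \to H(Y)$ is $v \mapsto mv$ for a unique dagger monomorphism $m\colon \hat V \to Y$;
\item no nonzero state of $\hat V$ is orthogonal to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, let $V$ be finite-dimensional, with an orthogonal basis $v_1, \dots, v_n$. Choose states $a_k$ of objects $X_k$ with $|a_k|^2 = |v_k|^2$. Sending $v_k$ to $a_k$ in the $k$th summand, we may regard $V$ as a subspace of $H(X)$, where $X = \bigoplus_k X_k$. The states annihilated by $\id_X + \sum_k v_k (-1/|v_k|^{2}) v_k^\dagger$ are exactly the elements of $V$, so a dagger kernel $\hat V \to X$ of this morphism identifies $H(\hat V)$ with $V$. Each linear map $T\colon V \to H(Y)$ is now induced by the morphism $\sum_k (Tv_k) (1/|v_k|^{2}) v_k^\dagger\colon \hat V \to Y$. By Lemma~\ref{basic}(2), no other morphism induces $T$, and this one is dagger monic if $T$ is an isometry. This proves (1) in finite dimension.

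For general $V$, the inclusions among its finite-dimensional subspaces $U$ therefore induce a directed diagram of dagger monomorphisms among the objects $\hat U$. A cocone of dagger monomorphisms with vertex $Y$ amounts to a compatible family of isometries $U \to H(Y)$, that is, to an isometry $V \to H(Y)$. So (1) is the universal property of the colimit $\hat V$.

For (2), let $a$ be orthogonal to $V$, and let $k\colon Y \to \hat V$ be a dagger kernel of $a^\dagger$. The inclusion of $V$ factors through $H(k)$ by an isometry $V \to H(Y)$, which is induced by a dagger monomorphism $m\colon \hat V \to Y$. By uniqueness in (1), $km = \id_{\hat V}$. Hence $a^\dagger = a^\dagger k m = 0$.
\end{proof}

Next, we pass from isometries to contractions by adjoining a defect space, as in dilation theory \cite{Halmos}.

\begin{lemma}\label{extension}
Let $V$ be an inner product space, and let $T\colon V \to H(Y)$ be a linear map with $|Tv|^2 < |v|^2$ for all $v \neq 0$. There is a morphism $f\colon \hat V \to Y$ such that $fv = Tv$ for all $v \in V$ and $|f^\dagger b|^2 \leq |b|^2$ for all $b \in H(Y)$.
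\end{lemma}

\begin{proof}
Let $W$ be the vector space $V$ with the inner product $\ip{v}{w} - \ip{Tv}{Tw}$. The map $v \mapsto (Tv, v)$ is an isometry $V \to H(Y \oplus \hat W)$, so it is induced by a dagger monomorphism $m\colon \hat V \to Y \oplus \hat W$. Let $f = i^\dagger m$, where $i$ is the inclusion of $Y$. Then $fv = Tv$, and for $c = ib$, we have $|b|^2 - |f^\dagger b|^2 = |c|^2 - |m^\dagger c|^2 = |c - mm^\dagger c|^2 \geq 0$.
\end{proof}

\section{The characterization of $\cat{Hilb}_\FF$}\label{hilb}

We apply Lemma~\ref{extension} twice: first to identify the scalars and then to identify the morphisms.

\begin{lemma}\label{suprema}
Every sequence $s_0 < s_1 < \cdots$ in $K$ that has an upper bound has a supremum.
\end{lemma}

\begin{proof}
We may assume that $s_0 = 0$. Let $V$ be the inner product space spanned by orthogonal vectors $v_1, v_2, \dots$ with $|v_n|^2 = s_n - s_{n-1}$. Let $u_n = v_1 + \dots + v_n$, so that $|u_n|^2 = s_n$. For each $v \in V$, the sequence $\ip{u_n}{v}$ is eventually constant; call its eventual value $\varphi(v)$.

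Let $t$ be any upper bound. Then $t > s_n \geq 0$ for all $n$, and $t = |b|^2$ for some state $b$. Let $Tv = b\,\varphi(v)/t$. For $v \neq 0$ and large $n$, the Cauchy--Schwarz inequality gives
$$
|Tv|^2 = |\ip{u_n}{v}|^2/t \leq s_n |v|^2/t < |v|^2.
$$
With $f$ as in Lemma~\ref{extension}, the state $a = f^\dagger b$ of $\hat V$ satisfies $|a|^2 \leq t$ and $\ip{a}{v} = \ip{b}{Tv} = \varphi(v)$ for all $v \in V$. By Lemma~\ref{completion}(2), the latter equations determine $a$, so $a$ does not depend on $t$. Finally, $\ip{a}{u_n} = s_n$, so $|a|^2 - s_n = |a - u_n|^2 \geq 0$. Thus $|a|^2$ is the least upper bound.
\end{proof}

The next proposition is now an instance of DeMarr's theorem \cite{DeMarr}. We include a proof for completeness.

\begin{proposition}\label{real}
Up to isomorphism, $K$ is $\RR$ with its usual order, $\FF$ is $\RR$ or $\CC$, and $\dagger$ is complex conjugation.
\end{proposition}

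\begin{proof}
We first show that each $x > 0$ is comparable with $1$. The sums $s_n = 1 + x + \dots + x^n$ strictly increase. By Lemma~\ref{suprema} applied to $-1/s_n$, their inverses have an infimum $y \geq 0$. For all $n$, we have $1 - x = (1 - x^{n+1})/s_n \leq 1/s_n$, so $1 - x \leq y$. If $y = 0$, then $x \geq 1$. Otherwise, the $s_n$ are bounded by $1/y$, so they have a supremum $s$. The order automorphism $z \mapsto 1 + xz$ of $K$ takes $s_n$ to $s_{n+1}$, so it fixes $s$. Hence $1 - x = 1/s > 0$.

Taking quotients, we see that any two elements of $P$ are comparable. Each $z \in K$ satisfies $4z = (z+1)^2 - (z-1)^2$, so $K$ is totally ordered. A totally ordered field in which bounded increasing sequences have suprema is isomorphic to $\RR$; see, e.g., \cite{Propp}. Finally, $K$ is the fixed field of the involutive automorphism $\dagger$ of $\FF$. So either $\FF = K$, or $\FF$ is a quadratic extension of $K$ and $\dagger$ is its nontrivial automorphism.
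\end{proof}

\begin{theorem}\label{hilbthm}
$H$ is an equivalence $\cat{C} \to \cat{Hilb}_\FF$.
\end{theorem}

\begin{proof}
By Proposition~\ref{real}, our inner product spaces are the usual ones. We claim that each bounded linear map $T\colon H(X) \to H(Y)$ is $H(r)$ for some $r$. Since $H$ preserves finite sums, we may divide $T$ by a positive integer and assume that $\|T\| < 1$. Let $V = H(X)$, and write $\iota$ for the inclusion $V \to H(\hat V)$. Lemmas \ref{completion} and \ref{extension} give a dagger monomorphism $m\colon \hat V \to X$ and a morphism $f\colon \hat V \to Y$ with $m\iota(v) = v$ and $f\iota(v) = Tv$. Then $\iota(v) = m^\dagger v$, so $T = H(fm^\dagger)$.

The case $Y = I$ shows that the norm-preserving map $a \mapsto \ip{a}{\,\cdot\,}$ takes $H(X)$ onto its dual space. Hence $H(X)$ is complete. Each $H(r)$ has the adjoint $H(r^\dagger)$, so it is bounded by the closed graph theorem. Thus $H$ is a functor to $\cat{Hilb}_\FF$ that preserves $\dagger$. It is full by the claim and faithful by Lemma~\ref{basic}(2). Any Hilbert space $V$ is a closed subspace of $H(\hat V)$, and so $V = H(\hat V)$ by Lemma~\ref{completion}(2).

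We have $H(I) = \FF$. By \eqref{tensor}, the bilinear map $(a,b) \mapsto a \tensor b$ induces a natural isometry $H(X) \tensor H(Y) \to H(X \tensor Y)$. By axiom~G, only $0$ is orthogonal to its range, so it is unitary. The formulas \eqref{coherence} hold for arbitrary states by naturality, and elementary tensors span a dense subspace, so $H$ is symmetric monoidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions in (i) and (ii) are sufficient by Theorems \ref{relthm} and \ref{hilbthm}. They are invariant under equivalence, so it remains to check them in the examples. In $\cat{Rel}$, the diagonal of $X \times X$ makes $X$ its own dagger dual. Disjoint unions are coproducts, their inclusions are pairwise-orthogonal dagger monomorphisms, and each inclusion is a kernel of the converse of the inclusion of its complement. In $\cat{Hilb}_\FF$, an isometry $m$ is a kernel of $\id - mm^\dagger$, and the colimit of a directed diagram of isometries is the completion of its algebraic direct limit.
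\end{proof}

\begin{remark}
Section~\ref{rel} uses axiom~B only through Lemma~\ref{basic}(1), and it uses no relation between duals and the dagger. Thus $\cat{Rel}$ can be characterized with no mention of kernels. A dagger symmetric monoidal category is equivalent to $\cat{Rel}$ iff it has duals and all dagger biproducts, satisfies axioms E--G, and has no nonzero state $a$ with $a^\dagger a = 0$. As in \cite[section~5]{Kornell}, axiom~G may be weakened here to the requirement that the states of each object be jointly epic, because the left adjoint $X \tensor -$ preserves jointly epic families.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DeMarr}
R.~DeMarr, \emph{Partially ordered fields}, Amer. Math. Monthly \textbf{74} (1967), 418--420.

\bibitem{DiMeglioHeunen}
M.~Di~Meglio and C.~Heunen, \emph{Dagger categories and the complex numbers: axioms for the category of finite-dimensional Hilbert spaces and linear contractions}, arXiv:2401.06584.

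\bibitem{DiMeglioHeunen2}
M.~Di~Meglio and C.~Heunen, \emph{Hilbert $*$-categories: where limits in analysis and category theory meet}, arXiv:2505.17432.

\bibitem{Halmos}
P.~R. Halmos, \emph{Normal dilations and extensions of operators}, Summa Brasil. Math. \textbf{2} (1950), 125--134.

\bibitem{HeunenKornell}
C.~Heunen and A.~Kornell, \emph{Axioms for the category of Hilbert spaces}, Proc. Natl. Acad. Sci. USA \textbf{119} (2022), e2117024119.

\bibitem{HiggsRowe}
D.~A. Higgs and K.~A. Rowe, \emph{Nuclearity in the category of complete semilattices}, J. Pure Appl. Algebra \textbf{57} (1989), 67--78.

\bibitem{JencaLindenhovius}
G.~Jen\v{c}a and B.~Lindenhovius, \emph{Monoidal quantaloids}, arXiv:2504.18266.

\bibitem{Kornell}
A.~Kornell, \emph{Axioms for the category of sets and relations}, arXiv:2302.14153.

\bibitem{LackTobin}
S.~Lack and S.~Tobin, \emph{A characterisation for the category of Hilbert spaces}, arXiv:2412.03776.

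\bibitem{Propp}
J.~Propp, \emph{Real analysis in reverse}, Amer. Math. Monthly \textbf{120} (2013), 392--408.

\bibitem{Raney}
G.~N. Raney, \emph{Tight Galois connections and complete distributivity}, Trans. Amer. Math. Soc. \textbf{97} (1960), 418--426.

\bibitem{SchmidtStrohlein}
G.~Schmidt and T.~Str\"ohlein, \emph{Relation algebras: concept of points and representability}, Discrete Math. \textbf{54} (1985), 83--92.

\bibitem{Soler}
M.~P. Sol\`er, \emph{Characterization of Hilbert spaces by orthomodular spaces}, Comm. Algebra \textbf{23} (1995), 219--243.

\end{thebibliography}

\end{document}
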